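\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{Frobenius operators on the injective hull lift to the canonical module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katzman, Schwede, Singh and Zhang described the ring of Frobenius operators on the injective hull $E$ of the residue field of a complete normal local ring in terms of the anticanonical cover. We give a direct proof of their theorem in two steps. First, by the definition of the canonical module $\omega$, every Frobenius operator on $E=H^d_\fm(\omega)$ lifts uniquely to $\omega$. Second, every Frobenius operator on an ideal of a domain has the form $w\mapsto aw^q$.
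\end{abstract}
\maketitle

\section{The theorem}

Let $(R,\fm)$ be a complete normal Noetherian local ring of characteristic $p>0$ and dimension $d$. Let $K$ be its fraction field and $E$ the injective hull of $R/\fm$. We write $H^d(M)$ for $H^d_\fm(M)$, and $q=p^e$ with $e\ge0$.

An additive map $\varphi$ of $R$-modules is \emph{$q$-linear} if $\varphi(rm)=r^q\varphi(m)$ for all $r$ and $m$. The $q$-linear maps $M\to M$ form a left $R$-module $\cF^e(M)$. Under composition, $\cF(M)=\bigoplus_{e\ge0}\cF^e(M)$ is the \emph{ring of Frobenius operators} of Lyubeznik and Smith \cite{LS}.

The \emph{canonical module} of $R$ is, by definition \cite{HK}, the finitely generated module
\[
\omega=\Hom_R(H^d(R),E).
\]
Two standard identifications are part of the statement of the theorem, here as in \cite{KSSZ}: $\omega$ is regarded as a nonzero divisorial ideal of $R$, and $E$ is identified with $H^d(\omega)$.

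For a prime $P$ of height one, let $v_P$ be the valuation of $R_P$, and let $v_P(\omega)$ be its minimum on $\omega$. The symbolic powers of $\omega$ are
\[
\omega^{(n)}=\{a\in K : v_P(a)\ge n\,v_P(\omega)\text{ for all }P\},\qquad n\in\mathbb Z.
\]
That $\omega$ is divisorial means $\omega^{(1)}=\omega$. The \emph{anticanonical cover} is $\cR=\bigoplus_{n\ge0}\omega^{(-n)}$. Its twisted ring is $\cT(\cR)=\bigoplus_{e\ge0}\omega^{(1-p^e)}$, with product $a*b=ab^{p^e}$ for homogeneous $a,b$ with $a$ of degree $e$.

\begin{theorem}[{\cite[Theorem 3.3]{KSSZ}}]\label{main}
Let $F^e\colon H^d(\omega)\to H^d(\omega^{(q)})$ be the map induced by $w\mapsto w^q$.
\begin{enumerate}
\item For each $e\ge0$, the map $a\mapsto aF^e$ is an isomorphism $\omega^{(1-q)}\to\cF^e(E)$ of left $R$-modules.
\item Together these maps form an isomorphism of graded rings $\cT(\cR)\cong\cF(E)$.
\end{enumerate}
\end{theorem}

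The ring $R$ is not assumed to be Cohen--Macaulay or $F$-finite.

\subsection*{Previous proofs}
Lyubeznik and Smith \cite[Example 3.7]{LS} showed that $\cF^e(H^d(R))$ is free on $F^e$ when $R$ is complete and $S_2$. This gives the case $\omega\cong R$. The general case is proved in \cite{KSSZ} by a chain of eight isomorphisms, in which $R^{(e)}$ is the Frobenius bimodule and $\omega^{[q]}$ is the Frobenius power:
\begin{align*}
\cF^e(E)&\cong\Hom(R^{(e)}\otimes E,E)\cong\Hom(H^d(\omega^{[q]}),E)\cong\Hom(H^d(\omega^{(q)}),E)\\
&\cong\Hom(H^d(\omega\otimes\omega^{(q-1)}),E)\cong\Hom(\omega^{(q-1)}\otimes E,E)\\
&\cong\Hom(\omega^{(q-1)},\End E)\cong\Hom(\omega^{(q-1)},R)\cong\omega^{(1-q)}.
\end{align*}
The second, third and fourth compare the top local cohomology of modules that agree in codimension one. Such comparisons rest on long exact sequences and Grothendieck's vanishing theorem; see \cite[Lemma 3.1]{KSSZ}. The seventh is Matlis's theorem $\End E=R$. To obtain the formula $aF^e$ and the ring structure, one must then follow an element through the chain.

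This is the only proof in full generality that I know of. The later papers \cite{EY} and \cite{AM} quote the theorem from \cite{KSSZ}. For $F$-finite rings there is a second route, through two duality theorems. Matlis duality identifies $\cF(E)$ with the opposite of the Cartier algebra \cite[2.2.1]{ABZ}, and Grothendieck duality for the Frobenius map computes the graded pieces of that algebra; see \cite{BS}.

\subsection*{What is new}
The contribution is the proof in Section~\ref{proof}. It factors the isomorphism as
\[
\cT(\cR)\xrightarrow{\ \sim\ }\cF(\omega)\xrightarrow{\ \sim\ }\cF(E),
\]
where both arrows are given by formulas that visibly respect products.

The codimension-one comparisons are no longer needed, because no local cohomology of a Frobenius, symbolic or tensor power of $\omega$ has to be computed. The proof uses no tensor product, exact sequence or vanishing theorem. Beyond the definitions and identifications in the statement, its only input about local cohomology is the description of $H^d$ as a direct limit.

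Section~\ref{ext}, which is not needed for Theorem~\ref{main}, applies the same two steps to non-normal rings and to arbitrary divisorial ideals.

Both steps have antecedents. The reindexing in Lemma~\ref{seq} is the elementary fact behind the familiar isomorphism $R^{(e)}\otimes H^d(R)\cong H^d(R)$, which underlies \cite[Example 3.7]{LS}. Step 2 is the $q$-linear version of the classical proof that $\Hom(I,J)=J:_KI$ for fractional ideals. In the $F$-finite case, Step 1 is related to the duality between Cartier modules and Frobenius modules \cite{Ba}.

\section{The proof}\label{proof}

Fix a system of parameters $x_1,\dots,x_d$. Put $x=x_1\cdots x_d$ and $J_n=(x_1^n,\dots,x_d^n)$. Recall that
\[
H^d(M)=\varinjlim\big(M/J_1M\xrightarrow{\ x\ }M/J_2M\xrightarrow{\ x\ }\cdots\big).
\]
Write $[m/x^n]$ for the class of $m\in M$ at the $n$th stage. Thus
\begin{equation}\label{rel}
x_i^n\,[m/x^n]=0\qquad\text{and}\qquad x\,[m/x^{n+1}]=[m/x^n].
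\end{equation}
The following lemma restates the definition of $\omega$ in this notation.

\begin{lemma}\label{seq}
Suppose that $\xi_1,\xi_2,\ldots\in H^d(\omega)$ satisfy $J_{qn}\xi_n=0$ and $x^q\xi_{n+1}=\xi_n$ for all $n$. Then there is a unique $u\in\omega$ such that $\xi_n=[u/x^{qn}]$ for all $n$.
\end{lemma}

\begin{proof}
For $u\in\omega$, let $\mu(u)\colon H^d(R)\to H^d(\omega)$ be the map $[r/x^n]\mapsto[ru/x^n]$. We first check that
\[
\mu\colon\omega\to\Hom_R(H^d(R),H^d(\omega))
\]
is bijective. Since $\omega=\Hom_R(H^d(R),E)$, there is an evaluation map $\varepsilon\colon H^d(\omega)\to E$, given by $[w/x^n]\mapsto w([1/x^n])$. It satisfies $\varepsilon\circ\mu(u)=u$, so $\mu$ has a left inverse. As $H^d(\omega)\cong E$, this left inverse is a surjection between isomorphic Noetherian modules. It is therefore bijective, and so is $\mu$.

The multiples of $q$ are cofinal, so $H^d(R)=\varinjlim_n R/J_{qn}$, with transition maps $x^q$. By the hypotheses, there is exactly one $R$-linear map $H^d(R)\to H^d(\omega)$ sending $[1/x^{qn}]$ to $\xi_n$ for all $n$. This map is $\mu(u)$ for exactly one $u$.
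\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: $\cF(\omega)\cong\cF(E)$.}
Let $f\in\cF^e(\omega)$. Since $f(J_n\omega)\subseteq J_{qn}\omega$ and $f(xw)=x^qf(w)$, it induces a $q$-linear map $\varphi$ on $E=H^d(\omega)$, namely
\begin{equation}\label{lift}
\varphi([w/x^n])=[f(w)/x^{qn}]\qquad(w\in\omega,\ n\ge1).
\end{equation}
The assignment $f\mapsto\varphi$ is left $R$-linear and respects composition and the identity.

Conversely, let $\varphi\in\cF^e(E)$. Fix $w\in\omega$ and put $\xi_n=\varphi([w/x^n])$. Applying $\varphi$ to \eqref{rel} gives
\[
x_i^{qn}\xi_n=0\qquad\text{and}\qquad x^q\xi_{n+1}=\xi_n.
\]
By Lemma~\ref{seq}, there is a unique element $f(w)\in\omega$ for which \eqref{lift} holds for all $n$. Since $\varphi$ is $q$-linear, uniqueness gives $f(w+w')=f(w)+f(w')$ and $f(rw)=r^qf(w)$. So $\varphi$ is induced by exactly one $f\in\cF^e(\omega)$.

\smallskip
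\emph{Step 2: $\cT(\cR)\cong\cF(\omega)$.}
Fix a nonzero element $c$ of the ideal $\omega$. For $f\in\cF^e(\omega)$ and $w\in\omega$,
\[
c^qf(w)=f(cw)=w^qf(c).
\]
Hence $f(w)=aw^q$ for a unique $a\in K$, namely $a=f(c)/c^q$.

For any $a\in K$, the map $w\mapsto aw^q$ is $q$-linear. It carries $\omega$ into $\omega$ if and only if
\[
v_P(a)+q\,v_P(\omega)\ge v_P(\omega)\quad\text{for all }P,
\]
that is, if and only if $a\in\omega^{(1-q)}$. Finally, $a(bw^{q'})^q=(ab^q)\,w^{qq'}$ for $q'=p^{e'}$, so composition of these maps is the product $*$.

\smallskip
The composite isomorphism $\cT(\cR)\to\cF(E)$ sends $a\in\omega^{(1-q)}$ to the operator $[w/x^n]\mapsto[aw^q/x^{qn}]$, which is $aF^e$. This proves (1) and (2).
\end{proof}

\section{Two extensions}\label{ext}

Once $E$ is identified with $H^d(\omega)$ and $\omega$ with an ideal, normality enters only through the valuations in Step 2. This gives the first extension.

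\begin{corollary}
Let $R$ be a complete Noetherian local ring of characteristic $p$ and dimension $d$, not necessarily normal, with $H^d(\omega)\cong E$. (For example, $R$ may be any complete Cohen--Macaulay local ring of characteristic $p$.) Then $\cF(E)\cong\cF(\omega)$ as graded rings.

If moreover $\omega$ is an ideal containing a nonzerodivisor, and $Q$ is the total ring of fractions of $R$, then
\[
\cF(E)\cong\bigoplus_{e\ge0}\big(\omega:_Q\omega^{[p^e]}\big),
\]
with product $a*b=ab^{p^e}$ for $a$ of degree $e$.
\end{corollary}

\begin{proof}
Lemma~\ref{seq} and Step 1 apply verbatim. In Step 2, take $c$ to be a nonzerodivisor. For $a\in Q$, the map $w\mapsto aw^q$ preserves $\omega$ exactly when $a\,\omega^{[q]}\subseteq\omega$.
\end{proof}

We return to complete normal $R$. The second extension shows that the formula holds for every divisorial ideal. The case $I=\omega$ is Theorem~\ref{main}, and the case $I=R$ is the result of Lyubeznik and Smith for normal rings.

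\begin{theorem}
Let $I$ be a nonzero divisorial ideal of $R$. Then $a\mapsto aF^e$ defines an isomorphism of graded rings
\[
\Big(\bigoplus_{e\ge0}I^{(1-p^e)},\ *\Big)\ \cong\ \cF(H^d(I)).
\]
\end{theorem}

\begin{proof}
Steps 1 and 2 apply verbatim once Lemma~\ref{seq} is known with $I$ in place of $\omega$. That statement is a form of the known fact that $I$ is its own double $\omega$-dual. We prove it directly, without any duality theorem.

By Cohen's structure theorem, $R$ is finite over the power series ring $A=k[[x_1,\dots,x_d]]$, where $k$ is a coefficient field. The direct limit $H^d(I)$ and the statement of the lemma involve only the action of the $x_i$, so we may work over $A$. For an $A$-module $M$, put
\[
L(M)=\Hom_A(H^d(A),H^d(M)),
\]
and define $\mu_M\colon M\to L(M)$ by $\mu_M(u)([r/x^n])=[ru/x^n]$. The functor $L$ is $A$-linear and $\mu$ is natural. By the second paragraph of the proof of Lemma~\ref{seq}, it suffices to show that $\mu_I$ is bijective. We use three observations.

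\smallskip
(a) \emph{If $G$ is finite free, then $\mu_G$ is bijective.} It suffices to treat $G=A$. The module $H^d(A)$ has as a $k$-basis the monomials with all exponents negative. Hence $r\mapsto[r/x^n]$ identifies $A/J_n$ with the submodule killed by $J_n$. An element of $L(A)$ is therefore the same as an assignment $[1/x^n]\mapsto[r_n/x^n]$ with $r_n\in A/J_n$ and $r_{n+1}\equiv r_n \pmod{J_n}$. Thus $L(A)=\varprojlim A/J_n=A$.

\smallskip
(b) \emph{Every $L(M)$ is torsion-free.} For $0\ne c\in A$ we have $H^d(A)/cH^d(A)=H^d(A/cA)=0$, since $\dim A/cA<d$. So a linear map out of $H^d(A)$ that is killed by $c$ is zero.

\smallskip
(c) \emph{There is an exact sequence $0\to I\xrightarrow{\iota}G\to G'$ with $G$ and $G'$ finite free over $A$.} By going-down, each height-one prime $P$ of $R$ contracts to a height-one prime $\fp$ of $A$, and $I_\fp\subseteq I_P$. Since $I=\bigcap_PI_P$, we get $I=\bigcap_\fp I_\fp$. A finitely generated torsion-free module over a Noetherian normal domain is reflexive if it is the intersection of its height-one localizations \cite[VII, \S4.2]{Bo}. So $I$ is reflexive over $A$, and dualizing a finite presentation of $\Hom_A(I,A)$ gives the sequence.

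\smallskip
The map $\iota$ splits over the fraction field of $A$. Hence there are $\rho\colon G\to I$ and $0\ne c\in A$ with $\rho\iota=c\cdot\mathrm{id}_I$. The kernel of $L(\iota)$ is killed by $c$, so it is zero by (b).

Now let $g\in L(I)$. By (a), $L(\iota)(g)=\mu_G(y)$ for some $y\in G$. The image of $\mu_G(y)$ in $L(G')$ is zero, so $y$ maps to zero in $G'$, again by (a). Thus $y=\iota(u)$ with $u\in I$. Since $L(\iota)$ is injective, $g=\mu_I(u)$. Finally, $\mu_I$ is injective because $L(\iota)\circ\mu_I=\mu_G\circ\iota$ is injective.
\end{proof}

\end{document}
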